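# H-cell reduction from a Yoneda lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay, Mazorchuk, Miemietz and Zhang proved that the simple transitive 2-representations of a fiat 2-category with a given apex correspond bijectively to those of a diagonal H-cell. The known proofs go through (co)algebra 1-morphisms and their (co)modules. We give a short direct proof. The inverse of restriction is an explicit category of module functors, and its properties follow from the triangle identities of an adjunction.

## 1. The theorem, earlier proofs, and what is new

Let $\mathscr C$ be a fiat 2-category over an algebraically closed field $\Bbbk$, with weak involution $\star$ and a unique maximal two-sided cell $\mathcal J$. Fix a left cell $\mathcal L\subseteq\mathcal J$, let $\mathtt i$ be the common source of its members, and put $\mathcal H=\mathcal L\cap\mathcal L^\star$. Let $\mathscr A$ be the 2-full 2-subcategory with the single object $\mathtt i$ whose 1-morphisms form the additive closure of $\mathbb 1_{\mathtt i}$ and $\mathcal H$.

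Two maps are defined in [MMMZ, §4.3].

* Let $\mathbf M$ be a simple transitive 2-representation of $\mathscr C$ with apex $\mathcal J$. Then $\Theta(\mathbf M)$ is the simple transitive quotient of the 2-representation $\operatorname{add}(\mathcal H\,\mathbf M(\mathtt i))$ of $\mathscr A$.
* Let $\mathbf N$ be a simple transitive 2-representation of $\mathscr A$ with apex $\mathcal H$. By [MMMT, Theorem 9], there is a coalgebra 1-morphism $D$ in the injective abelianisation $\underline{\mathscr A}$ such that $\mathbf N$ is equivalent to the 2-representation $\operatorname{inj}_{\underline{\mathscr A}}(D)$ on injective right $D$-comodules. Then $\Omega(\mathbf N)$ is the simple transitive quotient of $\operatorname{inj}_{\underline{\mathscr C}}(D)$.

**Theorem** ([MMMZ, Theorem 15]). *The maps $\Theta$ and $\Omega$ are mutually inverse bijections between the equivalence classes of simple transitive 2-representations of $\mathscr C$ with apex $\mathcal J$ and those of $\mathscr A$ with apex $\mathcal H$.*

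### Earlier proofs

The proof in [MMMZ] first develops cotensor products, in order to match simple transitive 2-representations with cosimple coalgebras. It then studies the 2-ideals of $\underline{\mathscr C}$, using the projectivity theorem [KMMZ, Theorem 2]. Finally it transports coalgebras along an oplax left adjoint of $\underline{\mathscr A}\hookrightarrow\underline{\mathscr C}$.

Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang [MMMTZ, Theorem 4.32] upgraded the bijection to a biequivalence, for fiab bicategories. They use coalgebras, bicomodules and a framing operation. Mackaay, Miemietz and Vaz [MMV] extended the reduction to an almost finitary setting, using algebra 1-morphisms in a completion. The 2026 survey [Mi], which covers this theorem, describes the comodule machinery as the tool "upon which all proofs rely". I know of no earlier proof that avoids it.

### What is new

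The contribution is the proof. We construct an inverse $\operatorname{Ind}$ to $\Theta$ directly, using one lemma on ideals (Lemma 1) and one Yoneda lemma (Lemma 2).

The bijection is obtained without abelianisations, internal homs, coalgebras, the projectivity theorem, Duflo involutions or $\mathcal J$-simple quotients. Comodules appear only in the last step, where we check that the map $\Omega$, whose definition mentions them, equals $\operatorname{Ind}$. No result of [MMMZ] or [MMMTZ] is used.

The proof occupies Sections 3–5. Section 6 shows that it also gives the biequivalence for 2-categories, in a form that needs neither simplicity nor finiteness.

### Sources of the ideas

The model is the classical correspondence between modules over an algebra $B$ and over $eBe$ [Gr, §6.2], applied to semigroups in [GMS]. Our $\operatorname{Ind}\mathbf N$ imitates the module $Be\cdot\operatorname{Hom}_{eBe}(eB,N)$. Lemma 2 is a variant of the familiar equivalence $\operatorname{Hom}_{\mathscr A}(\mathscr A,\mathbf N)\simeq\mathbf N$, with an adjunction replacing the missing identity 1-morphism. The interplay between adjunctions and missing identities is the theme of [KMZ] and [St].

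## 2. Conventions

Juxtaposition denotes horizontal composition and the action on a 2-representation. The symbol $\circ$ denotes composition inside a category. Products of classes range over composable pairs, and $\operatorname{add}$ denotes closure under finite direct sums, summands and isomorphisms. Put
$$\mathsf L=\operatorname{add}\mathcal L,\qquad \mathsf R=\operatorname{add}\mathcal L^\star,\qquad \mathsf H=\mathsf L\cap\mathsf R=\operatorname{add}\mathcal H .$$
The argument rests on two properties.

**(A)** $\mathscr C\mathsf L\subseteq\mathsf L$ and $\mathsf R\mathscr C\subseteq\mathsf R$. Consequently $\mathsf R\mathsf L\subseteq\mathsf H$.

**(B)** Every $F\in\mathsf L$ has a right adjoint $F^\star\in\mathsf R$, and $F^\star\in\mathsf H$ if $F\in\mathsf H$.

Property (B) is immediate from the definition of "fiat". We write $\eta\colon\mathbb 1_{\mathtt i}\to F^\star F$ and $\varepsilon\colon FF^\star\to\mathbb 1$ for the unit and counit, so that
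$$\varepsilon F\circ F\eta=\mathrm{id}_F,\qquad F^\star\varepsilon\circ\eta F^\star=\mathrm{id}_{F^\star}.$$
In particular, $F$ is a summand of $FF^\star F$. Note that $\eta$ is a 2-morphism of $\mathscr A$.

Property (A) expresses the regularity of the maximal cell $\mathcal J$ [KM, Corollary 19]. It is part of the set-up in which the theorem is stated, as is the fact that $\mathcal H$ is a maximal two-sided cell of $\mathscr A$. For completeness, the appendix proves both.

A *2-representation* is a strict $\Bbbk$-linear action on additive, idempotent complete $\Bbbk$-linear categories. It is *finitary* if these categories have finite-dimensional morphism spaces and finitely many indecomposables up to isomorphism. An *ideal* is an ideal of morphisms that is stable under the action. A 2-representation is *simple* if it has exactly two ideals.

A *morphism* $\Phi$ of 2-representations consists of linear functors and isomorphisms $\varphi_{K,Y}\colon K\Phi(Y)\to\Phi(KY)$, natural in $K$ and $Y$, such that
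$$\varphi_{\mathbb 1,Y}=\mathrm{id},\qquad \varphi_{KK',Y}=\varphi_{K,K'Y}\circ K\varphi_{K',Y}.\tag{1}$$
It is *strict* if every $\varphi_{K,Y}$ is an identity. A *modification* $\alpha\colon(\Psi,\psi)\to(\Phi,\varphi)$ is a natural transformation such that
$$\alpha_{KY}\circ\psi_{K,Y}=\varphi_{K,Y}\circ K\alpha_Y.\tag{2}$$
As usual, a morphism is an equivalence exactly when its underlying functors are equivalences.

## 3. Restriction

Call a 2-representation $\mathbf M$ of $\mathscr C$ *generated* if $\mathbf M=\operatorname{add}(\mathsf L\mathbf M)$. By biadditivity, every object is then a summand of a single $FX$ with $F\in\mathsf L$. Likewise, call a 2-representation $\mathbf N$ of $\mathscr A$ *generated* if $\mathbf N=\operatorname{add}(\mathsf H\mathbf N)$.

For generated $\mathbf M$, define a 2-representation of $\mathscr A$ by
$$\operatorname{Res}\mathbf M=\operatorname{add}(\mathsf H\,\mathbf M(\mathtt i)).$$
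Since $\mathsf R\mathsf L\subseteq\mathsf H$, and since $FX$ is a summand of $F(F^\star FX)$, we have
$$\mathsf R\mathbf M\subseteq\operatorname{Res}\mathbf M,\qquad \mathbf M=\operatorname{add}(\mathsf L\operatorname{Res}\mathbf M).\tag{3}$$
Taking $F\in\mathsf H$ shows that $\operatorname{Res}\mathbf M$ is generated.

**Lemma 1.** *If $\mathbf M$ is generated, then $I\mapsto I\cap\operatorname{Res}\mathbf M$ is a bijection from the ideals of $\mathbf M$ to the ideals of $\operatorname{Res}\mathbf M$. In particular, $\mathbf M$ is simple if and only if $\operatorname{Res}\mathbf M$ is simple.*

*Proof.* Let $f\colon Z\to Y$ be a morphism, where $Z$ is a summand of $FX$ and $F\in\mathsf L$. The map $\varepsilon FX$ has a section, so its summand $\varepsilon Z$ has a section $s$. By naturality of $\varepsilon$,
$$f=\varepsilon Y\circ FF^\star f\circ s.\tag{4}$$
Hence $f$ belongs to an ideal $I$ if and only if $Rf\in I$ for all $R\in\mathsf R$. These morphisms $Rf$ lie in $\operatorname{Res}\mathbf M$, so the map is injective.

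Let $\mathfrak a$ be an ideal of $\operatorname{Res}\mathbf M$. Because $\mathsf R\mathscr C\subseteq\mathsf R$, the class
$$I=\{f : Rf\in\mathfrak a\text{ for all }R\in\mathsf R\}$$
is an ideal of $\mathbf M$. For a morphism $f$ of $\operatorname{Res}\mathbf M$ we may take $F\in\mathsf H$ in (4). If $f\in I$, then $F^\star f\in\mathfrak a$, so $f\in\mathfrak a$ by (4). If $f\in\mathfrak a$, apply any $R\in\mathsf R$ to (4). Since $RFF^\star\in\mathsf H$, this gives $Rf\in\mathfrak a$, so $f\in I$. Thus $I\cap\operatorname{Res}\mathbf M=\mathfrak a$. ∎

## 4. Induction

Let $\mathbf N$ be a 2-representation of $\mathscr A$. For each object $\mathtt j$, the category $\mathsf R_{\mathtt j}=\mathsf R\cap\mathscr C(\mathtt j,\mathtt i)$ is a 2-representation of $\mathscr A$ under left composition. Let
$$\widehat{\mathbf N}(\mathtt j)=\operatorname{Hom}_{\mathscr A}(\mathsf R_{\mathtt j},\mathbf N)$$
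be the category of morphisms and modifications. It is additive and idempotent complete, with sums and summands formed objectwise. Precomposition with right multiplication,
$$(G\Phi)(R)=\Phi(RG),$$
makes $\widehat{\mathbf N}$ a strict 2-representation of $\mathscr C$. A 2-morphism $\gamma$ acts by the maps $\Phi(R\gamma)$.

For $F\colon\mathtt i\to\mathtt j$ in $\mathsf L$ and $X\in\mathbf N$, define a strict morphism $[F,X]\in\widehat{\mathbf N}(\mathtt j)$ by
$$[F,X]\colon R\longmapsto (RF)X.$$
This makes sense because $RF\in\mathsf H$. The symbol $[F,X]$ is additive in each variable, and $G[F,X]=[GF,X]$. Therefore
$$\operatorname{Ind}\mathbf N=\operatorname{add}\{[F,X] : F\in\mathsf L,\ X\in\mathbf N\}\subseteq\widehat{\mathbf N}$$
is a 2-representation of $\mathscr C$. It is generated, since $[F,X]$ is a summand of $F[F^\star F,X]$.

Both constructions are 2-functors, so they preserve equivalences. For $\operatorname{Res}$, a morphism $T$ restricts because $T(HX)\cong H\,T(X)$. For $\operatorname{Ind}$, we postcompose with $T$, whose structure isomorphisms give $T\circ[F,X]\cong[F,TX]$.

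**Lemma 2 (Yoneda).** *For $F\colon\mathtt i\to\mathtt j$ in $\mathsf L$, $X\in\mathbf N$ and $\Phi\in\widehat{\mathbf N}(\mathtt j)$, the linear map*
$$\operatorname{Hom}([F,X],\Phi)\longrightarrow\operatorname{Hom}_{\mathbf N}(X,\Phi(F^\star)),\qquad\alpha\longmapsto\alpha_{F^\star}\circ\eta X,$$
*is bijective.*

*Proof.* Given $f\colon X\to\Phi(F^\star)$, let $\tilde f_R$ be the composite
$$(RF)X\xrightarrow{(RF)f}(RF)\Phi(F^\star)\xrightarrow{\varphi_{RF,F^\star}}\Phi(RFF^\star)\xrightarrow{\Phi(R\varepsilon)}\Phi(R).$$
It is natural in $R$. For $K\in\mathscr A$, naturality of $\varphi$ and (1) give
$$\varphi_{K,R}\circ K\tilde f_R=\Phi(KR\varepsilon)\circ\varphi_{K,RFF^\star}\circ K\varphi_{RF,F^\star}\circ(KRF)f=\tilde f_{KR}.$$
So $\tilde f$ is a modification. We check that $f\mapsto\tilde f$ is the inverse map.

By naturality of $\eta$ and $\varphi$, and one triangle identity,
$$\tilde f_{F^\star}\circ\eta X=\Phi(F^\star\varepsilon)\circ\varphi_{F^\star F,F^\star}\circ\eta\Phi(F^\star)\circ f=\Phi(F^\star\varepsilon\circ\eta F^\star)\circ f=f.$$
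Conversely, let $f=\alpha_{F^\star}\circ\eta X$. By (2), naturality of $\alpha$, and the other triangle identity,
$$\tilde f_R=\Phi(R\varepsilon)\circ\alpha_{RFF^\star}\circ(RF\eta)X=\alpha_R\circ(R\varepsilon F)X\circ(RF\eta)X=\alpha_R.\qquad∎$$

If $\mathbf N$ is finitary, then so is $\operatorname{Ind}\mathbf N$. Indeed, its morphism spaces are finite-dimensional by Lemma 2, and it is the additive closure of the finitely many $[F,X]$ with $F$ and $X$ indecomposable.

**Proposition 3.** *Let $\mathbf M$ and $\mathbf N$ be generated 2-representations of $\mathscr C$ and $\mathscr A$, respectively. Then*
$$\text{(a)}\ \ \mathbf M\simeq\operatorname{Ind}\operatorname{Res}\mathbf M,\qquad\qquad\text{(b)}\ \ \mathbf N\simeq\operatorname{Res}\operatorname{Ind}\mathbf N .$$

*Proof.* (a) By (3), the rule $E(Y)=(R\mapsto RY)$ defines a strict morphism $E\colon\mathbf M\to\widehat{\operatorname{Res}\mathbf M}$. For $F\in\mathsf L$ and $X\in\operatorname{Res}\mathbf M$ we have $E(FX)=[F,X]$. The composite
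$$\operatorname{Hom}_{\mathbf M}(FX,Y)\xrightarrow{\ E\ }\operatorname{Hom}([F,X],E(Y))\xrightarrow{\text{Lemma 2}}\operatorname{Hom}_{\mathbf M}(X,F^\star Y)$$
sends $f$ to $F^\star f\circ\eta X$. This is the adjunction bijection, so the first arrow is bijective.

By (3), the objects $FX$ additively generate $\mathbf M$. Hence $E$ is fully faithful. Since $\mathbf M$ is idempotent complete, the essential image of $E$ is $\operatorname{add}\{[F,X]\}=\operatorname{Ind}\operatorname{Res}\mathbf M$.

(b) Properties (A) and (B) also hold with $(\mathscr A,\mathsf H,\mathsf H)$ in place of $(\mathscr C,\mathsf L,\mathsf R)$. So Lemma 2 and part (a) apply to this triple, and give
$$\mathbf N\simeq\mathbf N':=\operatorname{add}\{[H,X]|_{\mathsf H} : H\in\mathsf H,\ X\in\mathbf N\}\subseteq\operatorname{Hom}_{\mathscr A}(\mathsf H,\mathbf N).$$
On the other hand, $\operatorname{add}(\mathsf H\mathsf L)=\mathsf H$, so
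$$\operatorname{Res}\operatorname{Ind}\mathbf N=\operatorname{add}\{[H,X] : H\in\mathsf H,\ X\in\mathbf N\}\subseteq\operatorname{Hom}_{\mathscr A}(\mathsf R_{\mathtt i},\mathbf N).$$
Restricting functors from $\mathsf R_{\mathtt i}$ to $\mathsf H$ is thus a strict morphism $\rho\colon\operatorname{Res}\operatorname{Ind}\mathbf N\to\mathbf N'$.

Since $H^\star\in\mathsf H$, Lemma 2 identifies both $\operatorname{Hom}([H,X],\Phi)$ and $\operatorname{Hom}([H,X]|_{\mathsf H},\Phi|_{\mathsf H})$ with $\operatorname{Hom}_{\mathbf N}(X,\Phi(H^\star))$, by the same formula. So $\rho$ is fully faithful. Its source is idempotent complete and its image additively generates $\mathbf N'$, so $\rho$ is an equivalence. ∎

## 5. Proof of the theorem

**The two classes.** Let $\mathbf M$ be simple, and let $\mathbf M'=\operatorname{add}\mathbf M'$ be a nonzero full 2-subrepresentation. The morphisms that factor through objects of $\mathbf M'$ form a nonzero ideal. This ideal contains all identities, so $\mathbf M'=\mathbf M$.

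Hence a simple finitary $\mathbf M$ is transitive, and it is generated exactly when $\mathsf L\mathbf M\neq0$. The latter condition means that its apex is $\mathcal J$, because $\mathcal J$ is maximal and either all or none of its members act as zero. Thus "simple transitive with apex $\mathcal J$" means "finitary, simple and generated". The same holds for $\mathscr A$ and $\mathcal H$.

**The bijection.** Both $\operatorname{Res}$ and $\operatorname{Ind}$ preserve the property of being finitary. By Proposition 3, they are mutually inverse on equivalence classes of generated 2-representations. By Lemma 1, simple ones correspond to simple ones. In particular, no quotient is needed in the definition of $\Theta$. So $\Theta=\operatorname{Res}$ is a bijection with inverse $\operatorname{Ind}$.

**The inverse is $\Omega$.** Let $\mathbf N\simeq\operatorname{inj}_{\underline{\mathscr A}}(D)$ be as in the definition of $\Omega$, and put $\mathbf P=\operatorname{inj}_{\underline{\mathscr C}}(D)$.

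For $\mathscr B\in\{\mathscr A,\mathscr C\}$ we have the standard description
$$\operatorname{inj}_{\underline{\mathscr B}}(D)=\operatorname{add}(\mathscr BD).$$
To see it, recall that composition in $\underline{\mathscr B}$ is left exact, that the 1-morphisms $K$ of $\mathscr B$ are injective in $\underline{\mathscr B}$, and that every 1-morphism of $\underline{\mathscr B}$ embeds in some such $K$. The cofree comodule functor $K\mapsto KD$ is right adjoint to the exact forgetful functor. So each $KD$ is injective, and every comodule embeds in some $KD$.

Since $\underline{\mathscr A}$ is 2-full in $\underline{\mathscr C}$, it follows that $\mathbf N\simeq\operatorname{add}(\mathscr AD)\subseteq\mathbf P(\mathtt i)$. As $\mathbf N$ is generated, $\operatorname{add}(\mathscr AD)=\operatorname{add}(\mathsf HD)$. Therefore
$$\mathbf P=\operatorname{add}(\mathscr CD)=\operatorname{add}(\mathsf LD),\qquad\operatorname{Res}\mathbf P=\operatorname{add}(\mathsf HD)\simeq\mathbf N.$$
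So $\mathbf P$ is generated, and it is simple by Lemma 1. By Proposition 3(a), $\Omega(\mathbf N)=\mathbf P\simeq\operatorname{Ind}\mathbf N$. ∎

## 6. Two complements

Neither result in this section is needed for the theorem.

### The biequivalence

**Corollary 4.** *Let $\mathscr C$ be any small $\Bbbk$-linear 2-category with additive, idempotent complete morphism categories. Let $\mathsf L$ and $\mathsf R$ be $\operatorname{add}$-closed classes of 1-morphisms with source $\mathtt i$ and target $\mathtt i$, respectively. Put $\mathsf H=\mathsf L\cap\mathsf R$ and $\mathscr A=\operatorname{add}(\mathbb 1_{\mathtt i},\mathsf H)$, and assume (A) and (B).*

*Then $\operatorname{Res}$ and $\operatorname{Ind}$ are mutually inverse biequivalences between the 2-categories of generated 2-representations of $\mathscr C$ and of $\mathscr A$. Corresponding 2-representations have isomorphic lattices of ideals.*

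*Proof.* Lemmas 1 and 2 and Proposition 3 used only (A) and (B). It remains to see that the equivalences in Proposition 3 are pseudonatural.

The restriction $\rho$ commutes strictly with postcomposition. For a morphism $(T,t)\colon\mathbf M\to\mathbf M'$, the isomorphisms $t_{R,Y}\colon R\,T(Y)\to T(RY)$ form an invertible modification $E\circ T\to(\operatorname{Ind}\operatorname{Res}T)\circ E$, by (1). These modifications are natural in $T$ by (2). They respect identities and composition, because the structure isomorphisms of a composite $T'T$ are by definition $T'(t_{R,Y})\circ t'_{R,TY}$. So $E$ is pseudonatural, for $\mathscr C$ and equally for $\mathscr A$. ∎

### Arbitrary cells and faithful 2-representations

Let $\mathcal J$ be any two-sided cell of a fiat 2-category. A simple transitive 2-representation with apex $\mathcal J$ kills every indecomposable $G\not\le_J\mathcal J$. Factoring out the identities of these $G$ therefore puts us in the setting of Section 1.

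The theorem is often quoted with $\mathscr A$ replaced by $\mathscr C_{\mathcal H}$, the quotient of $\mathscr A$ by the largest 2-ideal containing no $\mathrm{id}_H$ with $H\in\mathcal H$. The next lemma shows that this changes nothing.

**Lemma 5.** *A 2-ideal $\mathfrak m$ of $\mathscr A$ that contains no $\mathrm{id}_H$ with $H\in\mathcal H$ annihilates every simple 2-representation of $\mathscr A$.*

*Proof.* The ideal $\mathfrak m$ cannot contain $\mathrm{id}_{\mathbb 1_{\mathtt i}}$ either. So it lies in the radical of the finitary category $\mathscr A(\mathtt i,\mathtt i)$, which is nilpotent. By the interchange law, all sufficiently long horizontal composites of elements of $\mathfrak m$ vanish.

For $\gamma\colon K\to K'$ and $f\colon X\to Y$, write $\gamma f=\gamma Y\circ Kf$. The morphisms $f$ with $\gamma f=0$ for all $\gamma\in\mathfrak m$ form an ideal. Choose $X\ne0$ and a nonzero product $\gamma_n\cdots\gamma_1\mathrm{id}_X$, with all $\gamma_k\in\mathfrak m$ and $n\ge0$ maximal. This product lies in the ideal. By simplicity the ideal is everything. ∎

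Thus the annihilator of a simple transitive 2-representation of $\mathscr A$ with apex $\mathcal H$ is the largest such $\mathfrak m$. These 2-representations are therefore exactly the faithful simple transitive 2-representations of $\mathscr C_{\mathcal H}$. This gives the formulation in the abstract of [MMMZ]. Together with Corollary 4, it also gives [MMMTZ, Theorem 4.32] for fiat 2-categories.

## Appendix. The cell facts in the set-up

**Property (A).** This is due to Kildetoft and Mazorchuk [KM], from whom we also take the idea of using the Perron–Frobenius theorem.

Since $\mathcal J$ is maximal, $\operatorname{add}\mathcal J$ is closed under composition with $\mathscr C$ on both sides. On the real vector space with basis $\mathcal J$, let $\ell$ and $r$ be left and right multiplication by the sum of all indecomposable 1-morphisms, with non-composable products set to zero. These nonnegative matrices commute, and $\ell r$ has strictly positive entries because $\mathcal J$ is a two-sided cell.

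The Perron eigenvalue of $\ell r$ is simple and has strictly positive right and left eigenvectors $v$ and $w$. As $\ell$ commutes with $\ell r$, we get $\ell v=\mu v$ and $w\ell=\mu w$. The scalar is the same in both equations because $wv>0$.

Suppose the span of $U\subseteq\mathcal J$ is $\ell$-stable. Write $v=v_U+v'$, with $v_U$ supported on $U$ and $v'$ on its complement. The $U$-component of $\ell v=\mu v$ reads
$$\ell v_U+(\ell v')_U=\mu v_U .$$
Applying $w$ gives $w\,(\ell v')_U=0$. By positivity, the span of $\mathcal J\setminus U$ is also $\ell$-stable.

Now let $F\in\mathcal L$ and $G\ge_LF$, and take $U=\{G' : G'\ge_LG\}$. If $F\notin U$, stability of the complement gives $G\notin U$, which is absurd. So $F\ge_LG$, that is, $G\in\mathcal L$. This proves $\mathscr C\mathsf L\subseteq\mathsf L$, and applying $\star$ gives $\mathsf R\mathscr C\subseteq\mathsf R$.

**$\mathcal H$ is a maximal two-sided cell of $\mathscr A$.** It is nonempty, because $0\ne F^\star F\in\mathsf H$ for $F\in\mathcal L$. Let $H,K\in\mathcal H$. Then $K$ is a summand of $GH$ for some $G\in\mathscr C(\mathtt i,\mathtt i)$. Hence $K$ is a summand of $(KK^\star GHH^\star)H$, and the bracketed factor lies in $\mathsf R\mathsf L\subseteq\mathsf H$. So all members of $\mathcal H$ are left equivalent in $\mathscr A$. Since $\mathscr A\mathsf H\mathscr A\subseteq\mathsf H$, they form a maximal two-sided cell.
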